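\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\K}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator\Sym{Sym}

\begin{document}

\title{Large Sets of Finite Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projective plane of order $q$ is a family of $(q+1)$-subsets, called lines, of a set of $q^2+q+1$ points such that any two points lie on exactly one line. A large set of projective planes is a partition of all $(q+1)$-subsets into such planes. Magliveras conjectured that a large set exists whenever $q\ge3$ is the order of a projective plane, and this was known only for $q=3$. In this paper we prove the conjecture for all sufficiently large $q$. The members of the large set can be taken to be copies of any given plane.
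\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}

A simple $t\text{-}(v,k,\lambda)$ \emph{design} is a family of $k$-subsets of a $v$-set $X$ which covers every $t$-subset exactly $\lambda$ times. For $\lambda=1$ it is a \emph{Steiner system}, and a $2\text{-}(q^2+q+1,q+1,1)$ design is a \emph{projective plane} of order $q$. An $LS[N](t,k,v)$ \emph{large set} is a partition of all $k$-subsets of $X$ into $N$ designs with the same parameters $t\text{-}(v,k,\lambda)$.

In 1850, Cayley \cite{Cay50} showed that there is no large set of projective planes of order $2$. For all other admissible orders, large sets of Steiner triple systems exist by the work of Lu, completed by Teirlinck \cite{Tei91}. Chouinard \cite{Cho83} partitioned the $4$-subsets of a $13$-set into $55$ projective planes, and Mathon \cite{Mat97} found a large set of affine planes of order $4$.

General existence theorems are more recent. Lovett, Rao and Vardy \cite{LRV} obtained large sets of designs of large index. Keevash \cite{Kee18} proved that the divisibility conditions for large sets of Steiner systems are sufficient when $t$ and $k$ are fixed and $v$ is large. Projective planes have $\lambda=1$ and $v<k^2$, so neither result applies to them.

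In 1978, Magliveras conjectured that a large set of projective planes of order $q$ exists whenever $q\ge3$ is the order of a projective plane, see Koloto\u{g}lu and Magliveras \cite{KM13}, where the orders $3$ and $4$ are investigated. To our knowledge, no such large set has been obtained for any $q>3$. Our main result settles the conjecture for all but finitely many orders:

\begin{thm}\label{thm:main}
There is a constant $q_0$ such that for every projective plane $\Pi$ of order $q\ge q_0$ there exists an $LS[N](2,q+1,q^2+q+1)$ large set consisting of $N=\binom{q^2+q-1}{q-1}$ copies of $\Pi$.
\end{thm}

The theorem is proved by setting aside a reserve and an absorber, packing almost all other blocks, and covering the remainder with the help of the reserve. This outline is that of Delcourt and Postle \cite{DP24} and Keevash \cite{Kee24}. The main obstacle in our setting is that a random family of density $1/v$ is unlikely to contain even one copy of $\Pi$, while the absorber needs a much sparser remainder. We therefore pack along long chains of overlapping families, each of which is sparse but rich in planes.


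\section{The Construction of Absorbers}
\label{sec:absorbers}

Throughout, $\Pi$ is a projective plane of sufficiently large order $q$, and $k=q+1$, $v=q^2+q+1$. Note that $v\le k^2\le 2v$. Let $\K$ be the set of all $k$-subsets, called \emph{blocks}, of a $v$-set $X$, and put $M=|\K|$. A \emph{labeling} is a bijection $\varphi$ from the points of $\Pi$ to $X$. From now on a \emph{plane} is a family $\Pi_\varphi=\{\varphi(\ell)\mid \ell\text{ a line of }\Pi\}$. A disjoint union of planes is called \emph{decomposable}.

We identify a family with its characteristic vector and write subsets of $X$ as squarefree monomials. The \emph{shadow} $\partial$ is the linear map which sends a block to the sum of its $2$-subsets. A vector $f\in\mathbb R^{\K}$ is \emph{balanced} if $\partial f$ has the same coefficient at every $2$-subset. Thus the balanced families are the simple $2$-designs. They include $\K$ and all decomposable families.

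In this section all implied constants are absolute. A random $j$-set $S$ with $j\le k$, possibly defined only on some event, is \emph{diffuse} if it takes each value with probability at most $v^{O(1)}/\binom vj$. We use three rules.
\begin{enumerate}
\item[(D1)] If $|Y|=O(k)$, $|S\cap Y|=O(1)$, and the law of $S$ is invariant under $\Sym(X\setminus Y)$, then $S$ is diffuse. This follows from $k^2=O(v)$.
\item[(D2)] Adding, deleting or exchanging $O(1)$ points in any manner preserves diffuseness.
\item[(D3)] Let $S$ be diffuse and let $S'$ be diffuse conditionally on $S$. A $j$-set obtained from $(S,S')$ by a random rule which commutes with $\Sym(X)$ is diffuse. Indeed, it would be uniform if $S$ and $S'$ were independent and uniform.
\end{enumerate}
A diffuse block lies in a given family $F$ with probability at most $v^{O(1)}|F|/M$. By (D1), the other blocks of a random plane through a given block are diffuse. Hence there is a constant $c_0$ such that
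\begin{equation}\label{eq:extend}
\text{if $|F|\le v^{-c_0}M$, every block $S$ lies in a plane $B$ with $(B-S)\cap F=\emptyset$.}
\end{equation}

A \emph{token} is a vector $t\alpha$, where $t=(a-b)(x-y)$ for distinct points $a,b,x,y$ and $\alpha$ is a $(k-2)$-set avoiding them. Its \emph{negative blocks} are $ay\alpha$ and $bx\alpha$, and its shadow is $t$. Such products of differences are classical in the theory of signed designs \cite{GLL80,GJ73}. A \emph{switch} is a vector $t\alpha-t\beta$ with $\alpha\cap\beta=\emptyset$. It has four negative blocks.

\begin{lem}\label{lem:switch}
For every switch $z$ there is a random pair of disjoint planes $Q_1,Q_2$ such that $Q_1+Q_2+z$ is a sum of two planes. The family $Q_1\cup Q_2$ contains the negative blocks of $z$, and its other blocks are diffuse.
\end{lem}

\begin{proof}
Let $z=(a-b)(x-y)(\alpha-\beta)$. Take a plane $B$ which contains $ax\alpha$ and $bx\beta$ and in which $y$ lies on the line $h$ through $a$ and $b$. Put $D=h\setminus\{a,b\}$. Let $\pi$ be a permutation with support exactly $D$, and let $\sigma=(a\,b)$, $\tau=(x\,y)$. The lines moved by $\sigma$ miss $D$, so $(1-\sigma)\pi B=(1-\sigma)B$. The only lines moved by both $\sigma$ and $\tau$ are $ax\alpha$ and $bx\beta$. Therefore
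\[
B+\sigma\tau\pi B-\sigma B-\tau\pi B=(1-\tau)(1-\sigma)B=z.
\]
Put $Q_1=\sigma B$ and $Q_2=\tau\pi B$. The images of $ax\alpha$ and $bx\beta$ in these planes are the negative blocks of $z$.

Suppose that $\sigma\ell=\tau\pi\ell'$ with $\ell,\ell'\in B$. Then $|\ell\setminus\ell'|\le3$, so $\ell=\ell'$. Since $\tau\pi$ fixes $a$ and $b$, we get $\sigma\ell=\ell$ and $\pi\ell=\tau\ell$. The latter fails for $\ell=h$. Hence $\ell$ meets $D$ in a single point $d$, and $\pi\ell\cap D=\{\pi d\}\neq\{d\}$. But $\tau\ell\cap D$ equals $\{d\}$ or has size $0$ or $2$. Thus $Q_1$ and $Q_2$ are disjoint. Finally, apply a uniformly random permutation of $X\setminus(\alpha\cup\beta\cup\{a,b,x,y\})$ and use (D1).
\end{proof}

Fix a point $\infty\in X$. Two blocks $S,S'$ can be joined by a \emph{path} of at most $2k$ steps, each of which exchanges $\infty$ with another point, such that every point of $(S\triangle S')\setminus\{\infty\}$ is exchanged once and no other point is exchanged with $\infty$. To see this, replace the points of $S\setminus S'$ one at a time by those of $S'\setminus S$, and split every replacement not involving $\infty$ into two exchanges with $\infty$. The blocks on a path are distinct, and
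\begin{equation}\label{eq:path}
S-S'=\sum_e\pm(a_e-\infty)\delta_e,
\end{equation}
where $e$ runs over the steps and $\delta_e$ is the intersection of the two blocks of $e$.

Let $\Gamma$ be the graph on the $2$-subsets of $X\setminus\{\infty\}$ in which intersecting pairs are adjacent. With $[ax]=ax-\infty a-\infty x$ we have
\[
(a-\infty)(x-y)=[ax]-[ay],
\]
and we regard this shadow as the arc from $ax$ to $ay$. The vectors $[ax]$ are linearly independent. Fix a rooted spanning tree of $\Gamma$ of depth $2$. An arc and the tree paths to its ends form a closed walk of length at most $5$ on the $2$-subsets of a $5$-set. These span the graph of a hypersimplex, a polytope whose $2$-faces are triangles. Hence the walk is a sum of $O(1)$ directed triangles. It follows that every circulation with $j$ arcs in $\Gamma$ is a sum of $O(j)$ directed triangles, where opposite arcs cancel.

\begin{lem}\label{lem:single}
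There is a constant $c_1$ with the following property. Let $E\subseteq F\subseteq\K$, where $E$ is balanced, $|E|\le v^4$ and $|F|\le v^{-c_1}M$. Then there is a family $A$ disjoint from $F$ such that $|A|\le v^{c_1}$ and both $A$ and $A\cup E$ are decomposable.
\end{lem}

\begin{proof}
We make $v^{O(1)}$ random choices. All blocks produced will be diffuse, so with probability $1-o(1)$ they avoid $F$ if $c_1$ is large enough.

\emph{Paths.} Choose independent random planes $B_S\ni S$ for $S\in E$, and put $U=\sum_{S\in E}(B_S-S)$. This vector is balanced. Let $U'$ be a sum of independent random planes with $\partial U'=\partial U$. List the blocks of $U$ as $S_1,S_2,\dots$ and those of $U'$ as $S_1',S_2',\dots$, indexing them in advance by planes and lines of $\Pi$. Join $S_i$ to $S_i'$ by a path, making the replacements in uniformly random order. Its blocks lie in $W_i=S_i\cup S_i'\cup\{\infty\}$ and are diffuse by (D1)--(D3).

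Every point has degree zero in $U-U'$. So the steps in \eqref{eq:path} can be arranged in pairs $\{e,\bar e\}$ with $a_e=a_{\bar e}$ and opposite signs. The two steps of a pair lie on different paths, say $i$ and $j$. Greedily give the pair a \emph{marker} point outside $W_i\cup W_j$ such that pairs meeting a common path have different markers. Let $\gamma_e=\gamma_{\bar e}$ consist of this marker and $k-2$ uniformly random points which avoid $W_i\cup W_j$ and all markers of these two paths. This is a diffuse $(k-1)$-set, conditionally on all earlier choices.

Call the sets $S_i$, $S_i'$, $\gamma_e$ \emph{base sets}. A diffuse set meets a given block in more than $k/20$ points with probability at most $v^{O(1)}2^k(k/v)^{k/20}$. Two base sets either are lines of one plane, or one is diffuse conditionally on the other. Thus we may assume that any two of them share at most $k/20$ points. In particular, $U$ is a family and $U'$ is a decomposable family.

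\emph{Ladders.} For a step $e$ on path $i$ with partner on path $j$, form a sequence $\delta_e=\delta^0,\delta^1,\dots,\delta^{k-1}=\gamma_e$ by replacing one point at a time. The orders of deletion and insertion are uniformly random, except that the marker is moved to the first insertion and a point of $\delta_e\setminus W_j$ to the last deletion. The \emph{ladder} of $e$ consists of the blocks $a_e\delta^s$ and $\infty\delta^s$ for $1\le s\le k-1$. They are distinct, and diffuse by (D2) and (D3).

All blocks on paths and ladders are distinct, except that the ladders of $e$ and $\bar e$ end in the same two blocks. Indeed, the marker distinguishes the ladder of $e$ from path $i$ and from the other ladders of that path. The last deleted point distinguishes its blocks with $s<k-1$ from the ladder of $\bar e$. In all remaining cases the two blocks are covered, apart from $\infty$, by disjoint lists of at most three base sets, so they share at most $9k/20+1$ points.

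Each vector $(a_e-\infty)(\delta^{s-1}-\delta^s)$ is a token. Telescoping along the two ladders of every pair, we write $U-U'$ as a sum of tokens. Their negative blocks are precisely the blocks on paths and ladders other than the $S_i$, each occurring once.

\emph{Switches.} The shadows of these tokens add up to zero. So they form a circulation in $\Gamma$, which is a sum of $v^{O(1)}$ directed triangles. For each triangle let $t_1,t_2,t_3$ be the arcs of the reversed triangle. Choose a random $(k-2)$-set $\beta$ avoiding the points involved, and add the tokens $t_1\beta,t_2\beta,t_3\beta$, whose sum is zero. Their six negative blocks are distinct, as one checks for the two kinds of triangles $ax,ay,aw$ and $ax,ay,xy$.

Now all tokens can be arranged in pairs $t\alpha$, $-t\alpha'$. For each pair choose a random $(k-2)$-set $\beta$ avoiding $\alpha$, $\alpha'$ and the points of $t$, and write
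\[
t\alpha-t\alpha'=t(\alpha-\beta)+t(\beta-\alpha').
\]
This expresses $U-U'$ as a sum of switches. Finally, apply Lemma~\ref{lem:switch} to each switch. The blocks introduced by a set $\beta$ or by an application of that lemma are diffuse conditionally on all earlier choices. With probability $1-o(1)$ they differ from all earlier blocks.

The planes given by Lemma~\ref{lem:switch} are then pairwise disjoint, and their union $Q$ contains $U'$ and avoids $U$. The vector $Q-U'+U$ is a $0/1$-vector and a sum of planes, so it is decomposable. Put $A=Q\cup U$. Then both
\[
A=(Q-U'+U)+U'\qquad\text{and}\qquad A+E=Q+\sum_{S\in E}B_S
\]
are decomposable.
\end{proof}

We combine these absorbers by means of a sparse template, as in Montgomery's distributive absorption \cite{Mon19}. Our templates are \emph{superconcentrators} \cite{Pip77,Val76}: for every $s$ there is an acyclic digraph with $s$ sources called inputs, $s$ sinks called outputs, and $O(s)$ vertices and arcs, in which any $j$ inputs can be joined to any $j$ outputs by $j$ vertex-disjoint directed paths.

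\begin{lem}\label{lem:absorber}
There is a constant $c\ge c_0$ such that for every family $R$ with $|R|\le v^{-c}M$ there is a family $A$ disjoint from $R$ with $|A|\le v^c|R|$ for which $A\cup L$ is decomposable whenever $L\subseteq R$ is balanced.
\end{lem}

\begin{proof}
Let $y_1,y_2,\dots$ be the following vectors: one block $Z$, one vector $(a-\infty)\gamma_a$ for each $a\ne\infty$, where $\gamma_a$ is a $(k-1)$-set avoiding $a$ and $\infty$, and one token for each edge of the spanning tree of $\Gamma$. Their shadows are linearly independent, since a shadow determines the total weight and the point degrees. For any block $S$, write $S-Z$ as in \eqref{eq:path}. Each term differs from $\pm(a-\infty)\gamma_a$ by at most $k$ tokens, and the shadow of each token is a signed sum of at most four tree arcs. Thus
\[
\partial S=\sum_i x_i(S)\,\partial y_i\qquad\text{with } x_i(S)\in\mathbb Z,\quad \sum_i|x_i(S)|\le 9v.
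\]

Say that a family $E$ has \emph{value} $y$ if $E-y$ is balanced. If $B\ni S$ is a plane, then $B-S$ has value $-S$. Applying this again to each block of $B-S$ gives a family of value $S$. So by \eqref{eq:extend} a signed sum of $j$ blocks is the value of a family of at most $v^2j$ new blocks.

Let $r=|R|$, and obtain $R'$ from $R$ by adding $r$ disjoint new planes $P_1,\dots,P_r$. All families below are chosen disjoint from $R'$ and from each other. For $S\in R'$ take a family $K_S$ of value $-\sum_{x_i(S)>0}x_i(S)y_i$, and for each $i$ take $|x_i(S)|$ families of value $y_i$, the \emph{$i$-units} of $S$. We call the following two balanced families \emph{groups}:
\begin{enumerate}
\item[(a)] the union of $\{S\}$, $K_S$ and the $i$-units of $S$ with $x_i(S)<0$,
\item[(b)] the union of $K_S$ and the $i$-units of $S$ with $x_i(S)>0$.
\end{enumerate}
Let $L\subseteq R$ be balanced, of index $\lambda\le r$, and put $L'=L\cup P_1\cup\dots\cup P_{r-\lambda}$. Select group (a) for $S\in L'$ and group (b) for $S\in R'\setminus L'$. The number of $i$-units left over is
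\[
n_i=\sum_{S\in L'}x_i(S)+\sum_{S\in R'}\max(-x_i(S),0).
\]
It does not depend on $L$, because $\partial L'$ does not.

For each $i$ take a superconcentrator whose inputs are the $i$-units, and keep only $n_i$ of its outputs. For an input $w$ let $E_w^+$ be the unit itself. Choose families $E_w^+$ of value $y_i$ for the inner vertices, and $E_w^-$ of value $-y_i$ for the inner vertices and outputs. Declare $E_w^+\cup E_{w'}^-$ to be a group if $ww'$ is an arc or $w=w'$ is an inner vertex. Given $L$, join the leftover units to the outputs by disjoint paths. Select the groups of the arcs on these paths and of the inner vertices off them. The selected groups partition the union of $L'$ and all the families $K_S$, $E_w^\pm$.

Finally, use Lemma~\ref{lem:single} to choose a new absorber for each group in turn. Every group has at most $v^4$ blocks, and altogether we use $v^{O(1)}r$ blocks, so all choices are possible for large $c$. Let $A$ be the union of the planes $P_j$, the families $K_S$, $E_w^\pm$, and the absorbers. Then $A\cup L$ splits into the selected groups together with their absorbers, the other absorbers, and $\lambda$ planes $P_j$. All of these are decomposable.
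\end{proof}


\section{The Construction of Packings}
\label{sec:packings}

From now on implied constants may depend on the fixed parameters $C$, $K$ and $n$. A \emph{weighting} is a real function $\mu$ on the labelings. Its mass is $|\mu|=\sum_\varphi\mu(\varphi)$, and its degree is the balanced vector $\deg\mu=\sum_\varphi\mu(\varphi)\Pi_\varphi$. For a function $p$ on $\K$ and a family $\cS$ we write $p(\cS)=\prod_{S\in\cS}p(S)$.

The following lemma is a version of R\"odl's nibble \cite{Rod85} in which the survival probability $p_t(S)$ of each block is prescribed. Condition (iii) is vertex spreadness in the sense of \cite{PSSS}.

\begin{lem}\label{lem:nibble}
Let $C$ be a fixed positive integer and $r\le v^C$. Let $\mu_1,\dots,\mu_r$ be nonnegative weightings and let $1\ge p_0\ge\dots\ge p_r\ge v^{-C}$ be functions on $\K$. Suppose that for every $t$
\begin{enumerate}
\item[(i)] $\deg\mu_t\le p_{t-1}-p_t$,
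\item[(ii)] $p_t(\Pi_\varphi)\ge v^{-0.9v}$ whenever $\mu_t(\varphi)>0$,
\item[(iii)] for all $j$, the labelings with any $j$ prescribed values have total $\mu_t$-weight at most $M(C/v)^j$.
\end{enumerate}
Then there are at least $\sum_t|\mu_t|-v^{-C}M$ disjoint planes, each of positive weight in some $\mu_t$.
\end{lem}

\begin{proof}
Split each $\mu_t$ into $v^{2C+2}$ equal parts, interpolate the $p_t$ linearly, and renumber. Conditions (i)--(iii) are preserved, $r=v^{O(1)}$, and $h_t=\log(p_{t-1}/p_t)$ satisfies
\[
(\deg\mu_t)/p_{t-1}\le h_t\le v^{-C-2}.
\]
Put $\zeta=q^{-k/4}$. We claim that $\mu_t(\varphi)>0$ implies
\begin{equation}\label{eq:overlap}
\sum_{\psi:\ |\Pi_\varphi\cap\Pi_\psi|\ge2}\frac{\mu_t(\psi)}{p_{t-1}(\Pi_\varphi\cap\Pi_\psi)}\le\zeta.
\end{equation}
There are at most $v^{2j}$ ways to choose $j$ blocks of $\Pi_\varphi$ and their preimages under $\psi$. For $2\le j\le k$ these preimages cover at least $k+(j-1)k/2$ points, each with at most $k$ possible images. Since $M\le(\mathrm ev/k)^k$, the labelings sharing at least $j$ blocks with $\varphi$ have weight at most
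\[
v^{2j}(\mathrm eC)^k(Ck/v)^{(j-1)k/2}=q^{-(1/2-o(1))(j-1)k}.
\]
With exactly $j$ common blocks the denominator in \eqref{eq:overlap} is at least $v^{-Cj}$. Hence the terms with $j\le k$ contribute $o(\zeta)$. So do those with $k<j<j_0=\lceil q^{3/2}\rceil$, by the bound for $k$ common blocks. Given $j_0$ lines, the number of them through a random point has mean $j_0k/v\ge\sqrt q$ and variance at most the mean. So all but $o(v)$ points lie on two of these lines, and their images are determined. By (ii) and (iii) the terms with $j\ge j_0$ contribute at most $v^{2j_0}M(C/v)^{v-o(v)}v^{0.9v}=o(\zeta)$. This proves \eqref{eq:overlap}.

\paragraph{Algorithm A.} The algorithm outputs disjoint planes. Let $W_0$ contain each block $S$ independently with probability $p_0(S)$, and perform the following steps for $t=1,\dots,r$.
\begin{enumerate}
\item[\textbf{A1}.] [\emph{Assign rates}.] Put $\rho(\varphi)=\mu_t(\varphi)/p_{t-1}(\Pi_\varphi)$ if $\Pi_\varphi\subseteq W_{t-1}$, and $\rho(\varphi)=0$ otherwise. Let $L(S)$ and $L(S,S')$ be the total rates of the planes containing $S$, respectively two distinct blocks $S,S'$.
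\item[\textbf{A2}.] [\emph{Truncate}.] Set the rate to zero on all planes containing a pair with $L(S,S')>\sqrt\zeta$. Then, for each $S$ in turn, remove any excess of the total rate at $S$ over $h_t(S)$. Call the result $\rho'$.
\item[\textbf{A3}.] [\emph{Sample}.] Independently activate each $\varphi$ a Poisson number of times with mean $\rho'(\varphi)$, and each block $S$ a Poisson number of times with mean $h_t(S)-\deg\rho'(S)$.
\item[\textbf{A4}.] [\emph{Remove}.] Obtain $W_t$ by deleting all activated blocks and planes from $W_{t-1}$. Output each activated plane which is disjoint from all other plane activations of this round.
\end{enumerate}

Let $|\cS|\le2v$. Given $W_{t-1}$, no activation meets $\cS$ with probability $\exp(\theta-\sum_{S\in\cS}h_t(S))$, where $0\le\theta\le2v^2\sqrt\zeta$, and $\theta=0$ if $|\cS|=1$. By induction,
\begin{equation}\label{eq:indep}
p_t(\cS)\le\Pr(\cS\subseteq W_t)\le(1+\xi)p_t(\cS),\qquad \xi=\exp(2v^2r\sqrt\zeta)-1=q^{-\Omega(k)},
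\end{equation}
and $\Pr(S\in W_t)=p_t(S)$. In round $t$ we therefore have
\[
\E\rho(\varphi)\ge\mu_t(\varphi),\qquad
\E\rho(\varphi)\rho(\psi)\le(1+\xi)\frac{\mu_t(\varphi)\mu_t(\psi)}{p_{t-1}(\Pi_\varphi\cap\Pi_\psi)}.
\]
By \eqref{eq:overlap}, $\E\sum_{S\neq S'}L(S,S')^2\le2v^2\zeta M$. So the first operation in \textbf{A2} removes an expected rate of at most $2v^2\sqrt\zeta M$.

For the second operation fix $S$. Put $d=\deg\mu_t(S)$ and $p=p_{t-1}(S)$, and let $I$ be the indicator of $S\in W_{t-1}$. Then $\E L(S)\ge d$, and $\E L(S)^2\le(1+\xi)(d^2/p+\zeta d)$ by \eqref{eq:overlap}. Since $L(S)=IL(S)$, this gives
\[
\E\bigl(L(S)-Id/p\bigr)^2\le\xi+2\zeta.
\]
As $d/p\le h_t(S)$, the expected excess at $S$ is at most $\sqrt{\xi+2\zeta}$.

Thus the expected number of plane activations in all rounds is at least $\sum_t|\mu_t|-q^{-\Omega(k)}M$. An activation meets another one of its round with probability at most $v\cdot v^{-C-2}$. Since $\sum_t|\mu_t|\le M/v$, the expected output has the required size.
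\end{proof}

Condition (ii) allows $p_t$ to be very small on $o(v)$ blocks of each plane. We exploit this by exhausting only a few classes of blocks at a time. The idea is analogous to spatial coupling in coding theory \cite{KRU11}.

To define the classes we use a theorem of Bansal and Jiang \cite[Theorem 1.1]{BJ25}: if a set system on at most $v$ points has maximum degree at most $k$, where $k\ge\log^5v$, then the points can be given signs such that the sum over each set is $O(\sqrt{k\log\log v})$ in absolute value. Let $n$ be a fixed power of $2$. Repeated halving colors the points of $\Pi$ with $n$ colors such that every line has $k/n+O(\sqrt{q\log\log q})$ points of each color. We call such a coloring \emph{even}.

Fix an even coloring, let $v_1,\dots,v_n$ be the numbers of points of each color, and partition $X$ into parts $X_i$ of size $v_i$. All colorings below have these numbers $v_i$. The \emph{type} of a block $S$ is $(|S\cap X_i|)_{i\le n}$, and the type of a line is its vector of color counts. Averaging over the lines gives $kv_i/v=k/n+O(\sqrt{q\log\log q})$. By Stirling's formula, the number of blocks of a type $\tau$ with all $\tau_i=k/n+O(\sqrt{q\log\log q})$ is
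\begin{equation}\label{eq:class}
\prod_i\binom{v_i}{\tau_i}=\Theta(M)\binom{k}{\tau_1,\dots,\tau_n}\prod_i\Bigl(\frac{v_i}{v}\Bigr)^{\tau_i}=m\,q^{\pm o(1)},\qquad m=Mq^{-(n-1)/2}.
\end{equation}

For an even coloring $\chi$ let $\Phi(\chi)$ be the uniform distribution on the labelings which map color $i$ onto $X_i$ for all $i$. Under $\Phi(\chi)$ the image of a line is a uniform block of the same type, and $j$ prescribed values occur with probability at most $(O(1)/v)^j$. The latter remains true for points outside a line $\ell$ if we condition on the restriction $\varphi|_\ell$. Under this conditioning, for every line $\ell'\ne\ell$ and every block $S$,
\begin{equation}\label{eq:cond}
\Pr\bigl(\varphi(\ell')=S\bigr)\le\frac vm,\qquad
\Pr\bigl(|\varphi(\ell')\cap S|=j\bigr)\le\frac{O(1)^{j+1}}{j!}.
\end{equation}
Indeed, $\varphi(\ell')$ is uniform on a fraction $\Theta(1/q)$ of the blocks of its type. For $j\ge1$ the second probability is at most $\binom{k}{j-1}(O(k)/v)^{j-1}$.

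\begin{lem}\label{lem:chain}
Let $K$ be fixed, let $n$ be large enough in terms of $K$, and let $\Lambda\le v^K$. There are even colorings $\chi_1,\dots,\chi_\Lambda$ such that
\begin{enumerate}
\item[(a)] for each $i<\Lambda$, all but $O(v/\log q)$ lines have the same type under $\chi_i$ and $\chi_{i+1}$,
\item[(b)] each type is the type of $\ell$ under $\chi_i$ for at most $s=\lceil q^{1/100}\rceil$ pairs $(i,\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with the fixed even coloring. Choose disjoint pairs of points uniformly at random, $s\lfloor q/\log q\rfloor$ of \emph{kind} $j$ for each $j<n$, where a pair of kind $j$ has the colors $j$ and $n$. By the Chernoff bound, with probability $1-o(1)$ every line contains $\Theta(s/\log q)$ chosen points of each color. The expected number of lines containing four entire pairs is $O(v(s/q)^4)=o(1)$. Hence we may assume that every line meets $O(s)$ pairs and contains exactly one point from each of at least $q^{1/200}$ pairs of every kind.

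Divide the pairs into $s$ batches of equal size. Give each pair a fair random bit which says whether its two colors are interchanged. This defines $\chi_1$. To pass from $\chi_i$ to $\chi_{i+1}$, resample the bits of batch $i\bmod s$. All these colorings are even, and (a) holds because a batch has $O(q/\log q)$ points.

Suppose that $\ell\ne\ell'$ or $|i-i'|\ge s$. Subtract the type of $\ell'$ under $\chi_{i'}$ from that of $\ell$ under $\chi_i$. For $j<n$, coordinate $j$ of the difference is an affine function of the independent bits of kind $j$. If a pair has exactly one point on $\ell$, its bit at time $i$ has a nonzero coefficient, except possibly when $\ell\neq\ell'$ and this point is $\ell\cap\ell'$. The Erd\H os--Littlewood--Offord inequality \cite{Erd45} says that an affine function of fair bits with $b$ nonzero coefficients vanishes with probability $O(b^{-1/2})$. So the two types agree with probability $O(q^{-(n-1)/400})$. For large $n$, a union bound over the $(v\Lambda)^2$ choices excludes all such coincidences, which gives (b).
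\end{proof}

All norms below are taken with respect to the uniform probability measure. Let $\T f(S)$ be the average of $f$ over the blocks which meet $S$ in exactly one point. Let $\upsilon$ be the constant weighting of degree $1$. For every function $w$ on the labelings, Jensen's inequality gives $\|\deg(w\upsilon)\|_p\le\|w\|_p$ for $p=1,2$. By symmetry,
\begin{equation}\label{eq:linear}
w(\varphi)=\sum_{S\in\Pi_\varphi}f(S)\quad\Longrightarrow\quad\deg(w\upsilon)=f+(v-1)\T f.
\end{equation}
Two independent uniform blocks meet in exactly $j$ points with probability
\begin{equation}\label{eq:meet}
\binom kj\binom{v-k}{k-j}\Big/M\ \ge\ \frac{(k/\mathrm e)^{2j}(v-2k)^{k-j}}{j!\,v^k}\ =\ \Omega\Bigl(\frac{\mathrm e^{-2j}}{j!}\Bigr).
\end{equation}
In particular, $|\T f|=O(\|f\|_1)$ everywhere.

\begin{lem}\label{lem:inverse}
Every balanced vector $g$ can be written as $f+(v-1)\T f$ with $\|f\|_2\le2\|g\|_2$.
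\end{lem}

\begin{proof}
Let $V_0,\dots,V_k$ be the orthogonal eigenspaces of the Johnson scheme \cite{Del73}. The balanced vectors are those orthogonal to $V_1\oplus V_2$. The operator $\T$ acts on $V_j$ as a scalar $\theta_j$, and $V_j$ contains the function $S\mapsto\prod_{i\le j}(1_{a_i\in S}-1_{b_i\in S})$ for any distinct points $a_i,b_i$. Evaluate its image under $\T$ at a block $S$ containing all $a_i$ and no $b_i$. A random block meeting $S$ in one point consists of a uniform point of $S$ and $q$ uniform points among the $q^2$ others. It contributes only if it contains all $b_i$, or one $a_i$ and all the other $b_{i'}$. Hence $|\theta_j|\le(j+1)q^{-j}$. So $1+(v-1)\theta_j\ge1/2$ for $j\ge3$, and also for $j=0$ as $\theta_0=1$.
\end{proof}

The next lemma leaves a remainder which is much smaller than the family to be avoided. The corrections of the weights in its proof play the role of regularity boosting in \cite{GKLO}.

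\begin{lem}\label{lem:packing}
Let $K$ be fixed and $v^{-K}\le\eta\le v^{-12}$. If $F$ is a balanced family with $|F|\le\eta M$, then some decomposable subfamily of $\K\setminus F$ contains all but at most $v^6\eta^{5/4}M$ of its blocks.
\end{lem}

\begin{proof}
\emph{Step 1: Placing the chains.} Put $\varepsilon=\eta^2$ and $\Lambda=\lceil1/\varepsilon\rceil$. Take colorings $\chi_1,\dots,\chi_\Lambda$ from Lemma~\ref{lem:chain}, and put
\[
\nu_i=v^{-0.81}m\,\Phi(\chi_i),\qquad u_0=\sum_i\deg\nu_i.
\]
By \eqref{eq:class} and Lemma~\ref{lem:chain}(b), we have $u_0\le v^{-0.8}$ and
\begin{equation}\label{eq:lower}
\deg\nu_i(S)\ge v^{-0.82}\quad\text{if $S$ has the type of a line under $\chi_i$.}
\end{equation}
The mean of $u_0$ is $a=\Lambda v^{0.19}q^{-(n-1)/2}$, and its support has density at most $va$. We choose the constant $n$ so large that $a\le\varepsilon^2v^{-8}$.

Let $J=\lceil v^{-1/4}/a\rceil$ and take independent uniform $\sigma_1,\dots,\sigma_J\in\Sym(X)$. Put
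\[
\nu_{ji}=\sigma_j\nu_i,\qquad \nu=\sum_{j,i}\nu_{ji},\qquad u=\deg\nu=\sum_j\sigma_ju_0.
\]
The mean of $u$ is $\bar u=Ja$, and $v^{-1/4}\le\bar u\le2v^{-1/4}$. By the Chernoff bound, $u(S)$ lies outside $[\bar u/2,2\bar u]$ with probability $\exp(-\Omega(v^{0.55}))$. Since $\log M=O(q\log q)$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:u}
\bar u/2\le u\le2\bar u\quad\text{everywhere.}
\end{equation}

\emph{Step 2: Completing the degrees.} Define
\[
w_0(\varphi)=1-\bar u-\sum_{S\in\Pi_\varphi}(u(S)-\bar u),
\]
and call $\varphi$ \emph{bad} if $|w_0(\varphi)-1|>1/4$. For fixed $\varphi$ the variables $Y_j=\sum_{S\in\Pi_\varphi}(\sigma_ju_0)(S)$ are independent, and their sum has mean $v\bar u$. By \eqref{eq:meet}, the support of $\sigma_ju_0$ contains two blocks of $\Pi_\varphi$ with probability $O(v^4a^2)$. Otherwise $Y_j\le v^{-0.8}$. Truncating all $Y_j$ at $v^{-0.8}$ thus changes the sum with probability $O(v^4a)$ and changes its mean by $o(1)$. The truncated sum has variance at most $v^{-0.8}v\bar u\le2v^{-0.05}$. By Bernstein's inequality, $\varphi$ is bad with probability $O(v^4a)+\exp(-\Omega(v^{0.05}))=O(v^4a)$.

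By \eqref{eq:linear},
\[
\deg(w_0\upsilon)=1-u-(v-1)(\T u-\bar u).
\]
Here $\T u(S)$ is a sum of $J$ independent terms of size $O(a)$ and has expectation $\bar u$. So $\E\|\T u-\bar u\|_2^2=O(a)$. By Markov's inequality, with probability $1-o(1)$ we have $\|\T u-\bar u\|_2^2\le va$ and the fraction of bad labelings is at most $\varepsilon^2v^{-3}$. Let $\mu_0$ be the restriction of $w_0\upsilon$ to the labelings which are not bad, and let $\omega=\mu_0+\nu$. Since $|w_0|\le v$ by \eqref{eq:u}, we obtain
\begin{equation}\label{eq:omega}
\|\deg\omega-1\|_2\le\varepsilon.
\end{equation}

\emph{Step 3: The planes meeting $F$.} For a weighting $\mu$ let $\mu^F$ be its restriction to the labelings whose plane meets $F$. Let $b$ equal $\deg\nu^F$ outside $F$ and zero on $F$. We claim that with probability $1-o(1)$,
\begin{equation}\label{eq:b}
\|b\|_2^2\le v^3\eta^{3/2}.
\end{equation}
Let $c_{ji\ell}(S)$ be the $\nu_{ji}$-weight of the labelings which map $\ell$ to $S$, and let $f_{ji\ell}(S)$ be the proportion of this weight for which another line is mapped into $F$. As $\sum_{j,i,\ell}c_{ji\ell}=u\le1$, the Cauchy--Schwarz inequality gives $b^2\le\sum_{j,i,\ell}c_{ji\ell}f_{ji\ell}^2$.

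Fix $j,i,\ell$. Sample $\varphi,\varphi'$ from $\Phi(\chi_i)$ with $\varphi(\ell)=\varphi'(\ell)$, independently given this block. The average of $f_{ji\ell}^2$ with weights $c_{ji\ell}$ is at most
\[
\sum_{\ell_1,\ell_2\ne\ell}\Pr\bigl(\sigma_j\varphi(\ell_1)\in F,\ \sigma_j\varphi'(\ell_2)\in F\bigr).
\]
By \eqref{eq:cond}, $\varphi(\ell_1)$ and $\varphi'(\ell_2)$ meet in $t$ points with probability at most $O(1)^{t+1}/t!$. The random permutation $\sigma_j$ maps them to a uniform pair of blocks meeting in $t$ points. By \eqref{eq:meet}, both lie in $F$ with probability at most
\[
\min\bigl(\eta,\ O(1)^{t+1}t!\,\eta^2\bigr)\le O(1)^{t+1}\sqrt{t!}\;\eta^{3/2}.
\]
The series $\sum_tO(1)^{t+1}/\sqrt{t!}$ converges, so the weighted average has expectation $O(v^2\eta^{3/2})$. The weights $c_{ji\ell}(S)$ add up to $\bar uM\le M$, and Markov's inequality gives \eqref{eq:b}. We fix permutations $\sigma_j$ with all the above properties.

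\emph{Step 4: Correcting for $F$.} The vector $g=\deg\omega^F-1_F$ is balanced. On $F$ it equals $\deg\omega-1$. Outside $F$ it equals $b+\deg\mu_0^F$, and there $\deg\mu_0^F\le2v\,\T1_F=O(v\eta)$. Hence $\|g\|_2\le v^2\eta^{3/4}$. By Lemma~\ref{lem:inverse} and \eqref{eq:linear} there is a function $w_1$ with
\[
\deg(w_1\upsilon)=g,\qquad\|w_1\|_2\le2v^3\eta^{3/4}.
\]
The weighting $\omega-\omega^F+w_1\upsilon$ has degree $\deg\omega-1_F$.

Let $\mu_*$ be the restriction of $(w_0+w_1)\upsilon$ to the labelings which are not bad, whose plane avoids $F$, and for which $|w_1|\le1/2$. Then $0\le\mu_*\le2\upsilon$. Compare $\mu_*$ with $\mu_0-\mu_0^F+w_1\upsilon$. On the labelings which are bad or meet $F$, a fraction at most $2v\eta$, they differ by $|w_1|\upsilon$. On the others they differ by at most $7w_1^2\upsilon$. We have
\[
\sqrt{2v\eta}\,\|w_1\|_2+7\|w_1\|_2^2\le v^4\eta^{5/4}.
\]
Together with \eqref{eq:omega} this shows that
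\[
\bigl\|\deg(\mu_*+\nu-\nu^F)-1_{\K\setminus F}\bigr\|_1\le\Delta:=2v^4\eta^{5/4}.
\]
Since $u\le1$, we can make all degrees at most $1$ by removing a mass of at most $\Delta M$ from $\mu_*$. Call the reduced weighting $\mu_1'$.

\emph{Step 5: Packing.} Let $\mu_2',\mu_3',\dots$ be the weightings $\nu_{ji}-\nu_{ji}^F$ in lexicographic order of $(j,i)$. All $\mu_t'$ avoid $F$, and their total mass is at least $(M-|F|)/v-2\Delta M$. Put
\[
p_t=\varepsilon+(1-\varepsilon)\sum_{t'>t}\deg\mu'_{t'},\qquad H=\{S\mid b(S)>1/v\}.
\]
By \eqref{eq:b}, $|H|\le v^5\eta^{3/2}M$. Let $\mu_t=0$ if $t$ corresponds to a pair $(j,\Lambda)$. Otherwise let $\mu_t$ be the restriction of $(1-\varepsilon)\mu_t'$ to the planes avoiding $H$. The mass lost in passing to the $\mu_t$ is at most $|H|+2\varepsilon M\le\Delta M$.

Conditions (i) and (iii) of Lemma~\ref{lem:nibble} hold for a large constant $C$. We check (ii). Outside $F\cup H$ we have $p_1\ge(1-\varepsilon)(u-1/v)\ge v^{-0.83}$ by \eqref{eq:u}, which settles $t=1$. Let $t$ correspond to $(j,i)$ with $i<\Lambda$, and let $\mu_t(\varphi)>0$. If $\ell$ has the same type under $\chi_i$ and $\chi_{i+1}$, then \eqref{eq:lower} gives
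\[
p_t(\varphi(\ell))\ge(1-\varepsilon)\deg\mu'_{t+1}(\varphi(\ell))\ge(1-\varepsilon)(v^{-0.82}-1/v)\ge v^{-0.83}.
\]
On the other $o(v)$ lines we use $p_t\ge\varepsilon\ge v^{-2K}$. Thus $p_t(\Pi_\varphi)\ge v^{-0.83v-o(v)}$.

Lemma~\ref{lem:nibble} now yields at least $(M-|F|)/v-4\Delta M$ disjoint planes in $\K\setminus F$. They miss at most $4v\Delta M\le v^6\eta^{5/4}M$ of its blocks.
\end{proof}


\section{The Existence of $LS[N](2,q+1,q^2+q+1)$}
\label{sec:existence}

In this section we construct the reserve and assemble the large set. Let $c$ be the constant of Lemma~\ref{lem:absorber}. Fix a power $n$ of $2$ such that
\[
\eta:=v^{c+4}q^{-(n-1)/2}\le v^{-4c-56}
\]
for large $q$. This $n$ is an absolute constant, distinct from the larger one chosen inside the proof of Lemma~\ref{lem:packing}. As before, $m=Mq^{-(n-1)/2}$. For later use we also allow a balanced family $F_0$ of at most $m/v^4$ excluded blocks.

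\begin{lem}\label{lem:reserve}
There is a decomposable family $R$ disjoint from $F_0$ with $|R|\le v^3m$ such that for every $L\subseteq\K\setminus R$ with $|L|\le m/v^4$ there is a decomposable family $D$ with $L\subseteq D\subseteq L\cup R$.
\end{lem}

\begin{proof}
Take an even coloring $\chi$ with $n$ colors. Let $R_0$ consist of the blocks outside $F_0$ whose type differs from the type of some line by at most $1+\log q$ in each coordinate. By \eqref{eq:class}, $|R_0|\le v^2m$. Using \eqref{eq:extend}, extend the blocks of $R_0$ one at a time to disjoint planes avoiding $F_0$, and let $R$ be their union.

We cover the blocks $S\in L$ in turn. Fix a line $\ell$ and choose $\varphi$ from $\Phi(\chi)$. Let $\pi$ be a permutation, depending only on $S$ and $\varphi(\ell)$, which exchanges $\varphi(\ell)\setminus S$ with $S\setminus\varphi(\ell)$ and fixes all other points. Then $S\in\Pi_{\pi\varphi}$. For $\ell'\ne\ell$, the permutation $\pi$ moves at most $1+|\varphi(\ell')\cap S|$ points of $\varphi(\ell')$. By the second bound in \eqref{eq:cond}, with probability $1-o(1)$ this number is at most $1+\log q$ for all $\ell'\neq\ell$.

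At most $2m/v^3$ blocks lie in $F_0$ or have been used before. By the first bound in \eqref{eq:cond}, the probability that some $\pi\varphi(\ell')$ is among them is at most $v\cdot(2m/v^3)\cdot(v/m)=2/v$. Hence there is a plane consisting of $S$ and unused blocks of $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$ from Lemma~\ref{lem:reserve} and apply Lemma~\ref{lem:absorber} to $R\cup F_0$. The resulting family $A$ is decomposable, as the case $L=\emptyset$ shows. So $F=A\cup R\cup F_0$ is balanced, and $|F|\le v^{c+4}m=\eta M$. By Lemma~\ref{lem:packing} there is a decomposable family $P\subseteq\K\setminus F$ such that $L=\K\setminus(F\cup P)$ satisfies
\[
|L|\le v^6\eta^{1/4}\cdot v^{c+4}m\le m/v^4.
\]
Lemma~\ref{lem:reserve} gives a decomposable family $D$ with $L\subseteq D\subseteq L\cup R$. The family
\[
R\setminus D=\K-F_0-A-P-D
\]
is balanced, so $A\cup(R\setminus D)$ is decomposable. Together with $P$ and $D$ it partitions $\K\setminus F_0$ into copies of $\Pi$. For $F_0=\emptyset$ their number is $M/v=\binom{v-2}{k-2}=N$.
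\end{proof}


\section{Further Results}
\label{sec:furtherresults}

The proof allows any balanced family $F_0$ of density at most $v^{-4}q^{-(n-1)/2}$ to be removed in advance. This gives a stronger statement.

\begin{thm}\label{thm:completion}
There are constants $c'$ and $q_0$ with the following property. If $\Pi$ is a projective plane of order $q\ge q_0$, then every simple $2\text{-}(q^2+q+1,q+1,\lambda)$ design with $\lambda\ge(1-q^{-c'})N$ can be partitioned into copies of $\Pi$.
\end{thm}

In particular, any collection of at most $q^{-c'}N$ disjoint projective planes of order $q$ on $X$, isomorphic or not, can be completed to a large set.

An $LS[N'](2,q+1,q^2+q+1)$ can exist only if $N'$ divides the index $N$ of the complete design. Merging the planes of Theorem~\ref{thm:main} shows that this condition is sufficient for all large prime powers $q$. In the same way we obtain simple $2\text{-}(q^2+q+1,q+1,\lambda)$ designs for every $1\le\lambda\le N$. Replacing each block by its complement gives an $LS[N](2,q^2,q^2+q+1)$ large set of symmetric designs.

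We have not computed $q_0$, and the conjecture of Magliveras remains open for the orders $4\le q<q_0$.


\end{document}
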